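\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\bt}{\bar t}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}

\title{Clique-saturating non-edges beyond the quadratic term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_{p+1}(n,m)$ be the least number of non-edges whose addition creates a $K_{p+1}$ in a $K_{p+1}$-free graph with $n$ vertices and $m$ edges. For $p\ge3$ and $\mathrm{ex}(n,K_p)<m\le\mathrm{ex}(n,K_{p+1})$, Wang, Yang and Zheng found this function up to $O(n)$ and asked for its linear term. We give an explicit formula with error $O(\sqrt n)$ in the whole range. We also show that the blow-ups used in earlier work are exactly optimal for $m\le \mathrm{ex}(n,K_{p+1})-c_pn^{3/2}-O(n)$, where $c_p=\sqrt2\,(2\sqrt{p-1}-\sqrt p)/(p(p-2))$, and that $c_p$ is best possible. Closer to the Tur\'an number a new construction is needed. This answers a question of He, Ma, Ma and Ye in the negative.
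\end{abstract}

\section{Introduction}

Write $T_r(n)$ for the balanced complete $r$-partite graph on $n$ vertices and $t_r(n)$ for its number of edges, and put $\bt_r(n)=\binom n2-t_r(n)$. Tur\'an~\cite{Turan} proved that $\mathrm{ex}(n,K_{r+1})=t_r(n)$. A non-edge of a $K_{p+1}$-free graph $G$ is \emph{saturating} if its addition creates a $K_{p+1}$. Let $f(G)$ count the saturating non-edges of $G$, and let $f_{p+1}(n,m)$ be the least value of $f(G)$ when $G$ has $n$ vertices and $m$ edges.

For $p\ge3$ this function vanishes when $m\le t_{p-1}(n)$. Erd\H os and Tuza~\cite{Erdos} observed that $f_4(n,t_2(n)+1)$ is already quadratic in $n$. Its leading coefficient was found by Balogh and Liu~\cite{BL}, and He, Ma, Ma and Ye~\cite{HMMY} did the same for every $p\ge3$. The remaining edge numbers were treated recently.

\begin{theorem}[Wang, Yang and Zheng~\cite{WYZ}]\label{thm:WYZ}
For every $p\ge3$ there is an explicit function $\Phi_p$ such that, for $t_{p-1}(n)<m\le t_p(n)$,
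\[
f_{p+1}(n,m)=\Phi_p(\lambda)n^2+O_p(n),\qquad \lambda=\frac{m-t_{p-1}(n)}{t_p(n)-t_{p-1}(n)}.
\]
\end{theorem}

They asked for the linear term, uniformly in $m$. Qi~\cite{Qi} then found the exact value for $m\ge t_p(n)-\lfloor n/p\rfloor$ and $n\ge 2p+1$.

These values are all attained by blow-ups of one graph $\Gamma_p$. It consists of the complete $(p-1)$-partite graph $K_{2,\dots,2}$ and a further vertex joined to one vertex of each part. Optimizing the class sizes gives the upper bound
\[
b_p(n,m)=\min\Big\{\binom x2+\bt_{p-1}(y):\ x+y\le n,\ \ t_{p-1}(n-x)+xy\ge m\Big\},
\]
where $x,y$ are nonnegative integers. It was asked in~\cite{HMMY} whether an extremal graph always arises from a blow-up of $\Gamma_p$ by deleting $O(n)$ edges.

To obtain the linear term one has to add a second layer to these blow-ups. Define
\[
g_p(n,m)=\min\Big\{\binom{x_1}2+\binom{y_1}2+\binom{x_2}2+\binom{y_2}2+\bt_{p-2}(v)\Big\},
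\]
the minimum being over nonnegative integers with $v\le w\le n-x_1-y_1-x_2-y_2$ and
\[
t_{p-2}(w)+w(n-w-x_1-x_2)+(x_1+x_2)v+x_1y_1+x_2y_2\ge m .
\]
Our first theorem answers the question of Wang, Yang and Zheng.

\begin{theorem}\label{thm:main}
For every fixed $p\ge3$ and all $t_{p-1}(n)<m\le t_p(n)$,
\[
0\le g_p(n,m)-f_{p+1}(n,m)=O_p\Big(\min\Big\{\sqrt n,\ 1+\frac{t_p(n)-m}{n}\Big\}\Big).
\]
\end{theorem}

Our second theorem gives exact values and locates the point where the second layer becomes necessary. Put
\[
M_u=\binom n2+\binom u2-\bt_p(n+u),\qquad c_p=\frac{\sqrt2\,\big(2\sqrt{p-1}-\sqrt p\big)}{p(p-2)} .
\]

\begin{theorem}\label{thm:exact}
Fix $p\ge3$.
\begin{enumerate}
\item[(1)] There is a constant $C$ such that, for $t_{p-1}(n)<m\le t_p(n)-Cn$,
\[
f_{p+1}(n,m)=b_p(n,m)
\]
unless $M_u<m\le M_u+u^2/4$ for some positive integer $u\le pc_p\sqrt n+C$. In particular, equality holds whenever $m\le t_p(n)-c_pn^{3/2}-Cn$.
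\item[(2)] For $0<c<c_p$ there are $c'>0$ and $m=t_p(n)-(c+o(1))n^{3/2}$ with the following property. Let $K$ be fixed and $n$ large. If $G$ has at least $m$ edges and arises from an $n$-vertex blow-up of $\Gamma_p$ by deleting at most $Kn$ edges, then $f(G)\ge f_{p+1}(n,m)+c'n$.
\end{enumerate}
\end{theorem}

Part (2) shows that $c_p$ is best possible and that the question from~\cite{HMMY} has a negative answer.

The second layer is suggested by the disjoint unions of complete bipartite graphs that solve the case $p=2$ in~\cite{WYZ}. Our lower bound starts from the clique-packing count of~\cite{BL,HMMY,WYZ}, but keeps track of the loss in that count. A large loss pays for the rounding in $b_p(n,m)$. A small loss allows a symmetrization in the manner of Zykov~\cite{Zykov}, which turns an extremal graph into a complete $p$-partite graph with extra vertices attached in a simple way. We then compare such graphs with the two-layer construction.

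From now on $p\ge3$ is fixed and $n$ is large. Implicit constants depend only on $p$, except in the two statements that involve further fixed parameters (the second half of Lemma~\ref{lem:threshold} and Theorem~\ref{thm:exact}(2)). We write
\[
k=t_p(n)-m,\qquad a=\frac{p-2}{p-1},\qquad x_+=\max\{x,0\},
\]
and set $\bt_r(z)=0$ for $z<0$. We often use $\bt_r(z)=\frac{z^2}{2r}-\frac z2+O(1)$ and $\bt_r(z+1)-\bt_r(z)=\lfloor z/r\rfloor$ for $z\ge0$. Deleting edges does not increase $f$, so $f_{p+1}(n,m)$ is also the minimum over graphs with at least $m$ edges. We call any graph attaining this minimum \emph{extremal}.

Section~\ref{sec:upper} describes the constructions, and Section~\ref{sec:reduce} carries out the symmetrization. Theorems~\ref{thm:main} and~\ref{thm:exact} are completed in Sections~\ref{sec:lower} and~\ref{sec:exact}.

\section{The upper bound in Theorem~\ref{thm:main}}\label{sec:upper}

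A \emph{two-layer graph} $L$ has disjoint, possibly empty, vertex classes $V_0,\dots,V_{p-1}$, $U_1,\dots,U_{p-1}$, $P$ and $Q$. Its edges are as follows.
\begin{itemize}
\item The sets $Y_1=V_1\cup U_1\cup P$ and $Y_i=V_i\cup U_i$ $(2\le i\le p-1)$ are the parts of a complete $(p-1)$-partite graph.
\item $V_0$ is completely joined to $V_1\cup V_2\cup\dots\cup V_{p-1}$.
\item $Q$ is completely joined to $P\cup V_2\cup\dots\cup V_{p-1}$.
\end{itemize}
Put $U^*=U_2\cup\dots\cup U_{p-1}$ and $\phi(L)=\sum_i\binom{|V_i|}2+\binom{|P|}2+\binom{|Q|}2$.

The blow-ups of $\Gamma_p$ are the case $P=Q=\emptyset$. Among them, let $B(x,y)$ be the $n$-vertex one with $|V_0|=x$ and $\sum_{i\ge1}|V_i|=y$ in which both $V_1,\dots,V_{p-1}$ and $Y_1,\dots,Y_{p-1}$ are balanced. Thus $b_p(n,m)$ is the least $\phi(B(x,y))$ subject to $e(B(x,y))\ge m$.

\begin{lemma}\label{lem:upper}
Every two-layer graph $L$ is $K_{p+1}$-free and satisfies $f(L)\le\phi(L)$. Moreover, $g_p(n,m)$ is the least $\phi(L)$ over $n$-vertex two-layer graphs with at least $m$ edges. Hence $f_{p+1}(n,m)\le g_p(n,m)\le b_p(n,m)$.
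\end{lemma}

\begin{proof}
The sets $V_0\cup Q,Y_1,\dots,Y_{p-1}$ form a proper $p$-colouring. So a saturating pair lies in one colour class and has a common neighbour in each of the others. Two vertices of $Y_i$ with a common neighbour in $V_0\cup Q$ lie both in $V_i$ or both in $P$. Two vertices of $V_0\cup Q$ with a common neighbour in $Y_1$ lie both in $V_0$ or both in $Q$. This gives $f(L)\le\phi(L)$.

Balancing the sets $V_i$ and $Y_i$ with $i\ge2$ neither decreases $e(L)$ nor increases $\phi(L)$. It leads to the definition of $g_p$, with $(x_1,y_1,x_2,y_2)=(|V_0|,|V_1|,|Q|,|P|)$, $v=\sum_{i\ge2}|V_i|$ and $w=\sum_{i\ge2}|Y_i|$.
\end{proof}

If $n=ps+h$ and $0\le z\le h$, then $B=B(s,(p-1)s+z)$ satisfies
\begin{equation}\label{eq:basic}
e(B)=t_{p-1}(h)+\binom p2s^2+(p-2)sh+sz,\qquad \phi(B)=p\binom s2+sz+\bt_{p-1}(z).
\end{equation}
Since $t_p(n)=t_p(h)+\binom p2s^2+(p-1)sh$ and $\bt_p(n)=\bt_p(h)+p\binom s2+sh$, we also have
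\begin{equation}\label{eq:gamma}
p\binom s2-t_{p-1}(h)-\binom p2s^2-(p-2)sh=\bt_p(n)-t_p(n)+\gamma(h),
\end{equation}
where $\gamma(h)=\bt_{p-1}(h)-2\bt_p(h)=-\frac a{2p}h^2+O(h)$.

A \emph{frame} of a graph $G$ is a vertex partition $V_0,\dots,V_{p-1},W$ with two properties. First, the $V_i$ are the parts of an induced complete $p$-partite graph. Second, every $w\in W$ has a \emph{type} $T(w)\subseteq\{0,\dots,p-1\}$ of size two, and $w$ is adjacent to none of $V_i$ for $i\in T(w)$ and to all of $V_i$ for $i\notin T(w)$.

Write $u=|W|$ and $v_i=|V_i|$, let $d_i$ be the number of $w\in W$ with $i\in T(w)$, and put
\[
N=\sum_{\{w,w'\}\subseteq W}\big(|T(w)\cap T(w')|+\mathbf 1_{ww'\in E(G)}-2\big).
\]
Counting non-edges and using $\sum_i\binom{d_i}2=\sum_{\{w,w'\}}|T(w)\cap T(w')|$, we get
\begin{equation}\label{eq:frame}
e(G)=\binom n2+\binom u2+N-\sum_i\binom{v_i+d_i}2\le M_u+N .
\end{equation}
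With $\xi_i=v_i-(n-u)/p$ and $\delta_i=d_i-2u/p$, it follows that
\begin{equation}\label{eq:vectors}
e(G)=M_u+N-\tfrac12\|\xi+\delta\|^2+O(1),\qquad
\sum_i\binom{v_i}2=\bt_p(n-u)+\tfrac12\|\xi\|^2+O(1).
\end{equation}
Note also that
\begin{equation}\label{eq:Mu}
M_u=t_p(n)-\frac{un}p+\frac{p-1}{2p}u^2+O(1).
\end{equation}
A two-layer graph has a frame in which $P\cup Q\cup U_1$ has type $\{0,1\}$ and $U_i$ has type $\{0,i\}$. For this frame, $N=|Q|(|P|-|U^*|)$.

When $u$ is understood, we write $B_x=B(x,n-u-x)$. Define
\[
\rho=\frac{p-2}{\sqrt{p(p-1)}},\qquad \theta=3-2\sqrt{\frac p{p-1}},\qquad \Lambda=\frac{2\rho}{1+\theta}.
\]
Then $0<\theta<1$, $\rho<\Lambda<1$ and $pc_p=\sqrt{2/p}\,/\Lambda$. Direct substitution gives
\begin{equation}\label{eq:constants}
\Big(\frac{1+\theta}2\Big)^2+a=2\theta,\qquad \frac{1+\theta}2\rho+a=2\rho,\qquad a(1-\Lambda)=(1-\theta)\Lambda .
\end{equation}
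By \eqref{eq:frame},
\begin{equation}\label{eq:Bx}
e(B_x)=\binom n2+\binom u2-\binom{x+u}2-\bt_{p-1}(n-x).
\end{equation}
This is concave in $x$, and it equals $M_u$ at $x_{\max}=\lfloor(n+u)/p\rfloor-u$. In terms of $\eta=\sqrt{p/(p-1)}\,\big((n-u)/p-x\big)$,
\begin{equation}\label{eq:eta}
e(B_x)=M_u-\tfrac12(\rho u-\eta)^2+O(1),\qquad \phi(B_x)=\bt_p(n-u)+\tfrac12\eta^2+O(1).
\end{equation}

\begin{lemma}\label{lem:one}
Let $1\le u=O(\sqrt n)$, $m'\le M_u$ and $\omega=\sqrt{2(M_u-m')}$. Then some $B_x$ has at least $m'$ edges and $\phi(B_x)\le\bt_p(n-u)+\frac12(\rho u-\omega)_+^2+O(u)$.
\end{lemma}

\begin{proof}
If $\omega$ is at most a large constant, take $x=x_{\max}$. Otherwise choose $x$ with $1\le\eta-(\rho u-\omega)_+\le3$. Then $|\rho u-\eta|\le\omega-1$, and \eqref{eq:eta} applies.
\end{proof}

The next lemma gives the cost of an active second layer.

\begin{lemma}\label{lem:threshold}
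Let $L$ be a two-layer graph with $N\ge1$, and let $\omega=\sqrt{2(M_u-e(L))_+}$. Then
\[
\phi(L)\ge\bt_p(n-u)+\tfrac12(\Lambda u-\omega)_+^2-O(u).
\]
Conversely, for every $\varepsilon>0$ there is $\varepsilon'>0$ such that, for all large $u=O(\sqrt n)$, some two-layer graph has $e(L)\ge M_u+\varepsilon'u^2$ and $\phi(L)\le\bt_p(n-u)+(\frac12\Lambda^2+\varepsilon)u^2$.
\end{lemma}

\begin{proof}
We have $d_0=u$, $d_1=u-|U^*|$ and $d_i=|U_i|$ for $i\ge2$. Hence
\[
\|\delta\|^2\ge\rho^2u^2+(au-|U^*|)^2/a,
\]
with equality if $|U_2|=\dots=|U_{p-1}|$. The Cauchy--Schwarz inequality and \eqref{eq:constants} give $\sqrt{2\theta}\,\|\delta\|\ge2\rho u-|U^*|$. The AM--GM inequality gives $\sqrt{2\theta}\sqrt{2N}\le\theta|Q|+|P|-|U^*|$. By \eqref{eq:vectors}, $\|\xi\|\ge\|\delta\|-\sqrt{2N}-\omega-O(1)$. Therefore
\[
\sqrt{2\theta}\,\|\xi\|+|P|+\theta|Q|\ge2\rho u-\sqrt{2\theta}\,\omega-O(1).
\]
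The vector $(\sqrt{2\theta},1,\theta)$ has length $1+\theta$, so
\[
\big(\|\xi\|^2+|P|^2+|Q|^2\big)^{1/2}\ge\Lambda u-\omega-O(1).
\]
The first claim now follows from \eqref{eq:vectors}.

For the converse, begin with the real class sizes given by
\[
|P|=\frac{\Lambda u}{1+\theta},\qquad |Q|=\theta|P|,\qquad |U_i|=\frac{(1-\Lambda)u}{p-1}\ \ (1\le i\le p-1),\qquad \xi=-\frac{\delta}{1+\theta}.
\]
By \eqref{eq:constants}, $|P|-|U^*|=\theta|Q|$ and $\|\delta\|=\sqrt{2\theta}\,\Lambda u$. Thus $\|\xi+\delta\|^2=2N=\Omega(u^2)$ and $\|\xi\|^2+|P|^2+|Q|^2=\Lambda^2u^2$. Move $\xi$ a small fixed fraction of the way towards $-\delta$, and round the sizes while keeping $n$ and $u$ fixed. By \eqref{eq:vectors}, the rounding changes both counts by $O(u)$, and the claim follows.
\end{proof}

\section{A reduction to framed graphs}\label{sec:reduce}

Call $G$ \emph{framed} if it is $K_{p+1}$-free and is equipped with a frame such that every $V_i$ is nonempty and no saturating pair has exactly one vertex in $W$. Then
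\[
f(G)=\sum_i\binom{v_i}2+f_W\ge\bt_p(n-u),
\]
where $f_X$ denotes the number of saturating pairs of $G$ inside a set $X$. Only adjacent vertices of equal type contribute positively to $N$. Such pairs form a triangle-free graph, so
\begin{equation}\label{eq:cap}
e(G)\le M_u+\lfloor u^2/4\rfloor .
\end{equation}

The aim of this section is the following.

\begin{proposition}\label{prop:reduce}
At least one of the following holds.
\begin{enumerate}
\item[(a)] $f_{p+1}(n,m)=b_p(n,m)$.
\item[(b)] $k=O(n)$ and $f_{p+1}(n,m)\ge b_p(n,m)-O(1)$.
\item[(c)] Some extremal graph is framed, with $u=pk/n+O(1)=O(\sqrt n)$ and $v_i=\Omega(n)$ for all $i$.
\end{enumerate}
\end{proposition}

Let $R$ be a copy of $K_p$ in a $K_{p+1}$-free graph. The \emph{class} of $v\in R$ is the set of vertices adjacent to all of $R-v$. The $p$ classes are disjoint independent sets, and each pair inside a class is saturating. In a framed graph, every class is either one of the $V_i$ or a subset of $W$.

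For $X$ disjoint from $R$, put $\zeta(R,X)=e(R,X)-(p-2)|X|$, and let $\sigma(R,X)$ count the saturating pairs between $R$ and $X$. Then
\begin{equation}\label{eq:zs}
\zeta(R,X)\le\#\{x\in X: x\text{ lies in a class of }R\}\le\sigma(R,X).
\end{equation}
For disjoint copies $R,R'$ of $K_p$, put $\mu(R,R')=p-\zeta(R,R')\ge0$. Call them \emph{linked} if $\mu(R,R')=0$. In that case $R'$ has one vertex in each class of $R$, and so
\begin{equation}\label{eq:linked}
\sigma(R',X)\ge\zeta(R,X)\quad\text{for every $X$ disjoint from $R\cup R'$.}
\end{equation}

Call the pair $R,R'$ \emph{bad} if $\sigma(R,R')<p$. By \eqref{eq:linked}, no third clique is linked to both members of a bad pair. Moreover, a bad pair has $\mu(R,R')\ge2$. Indeed, linked pairs are not bad by \eqref{eq:zs}. If $\mu(R,R')=1$, there are $p+1$ non-edges between $R$ and $R'$, and just one vertex on each side is incident with two of them. Only a non-edge joining these two vertices can fail to be saturating.

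Consider a \emph{packing} $\cR$, that is, a family of $s$ disjoint copies of $K_p$. Let $H$ be the graph induced by the other $h=n-ps$ vertices. Then
\begin{align}
e(G)&=e(H)+\binom p2s^2+(p-2)sh+\sum_R\zeta(R,H)-\sum_{\{R,R'\}}\mu(R,R'),\label{eq:epack}\\
f(G)&=f_H+p\binom s2+\sum_R\zeta(R,H)-\sum_{\{R,R'\}}\mu(R,R')+\Sigma,\label{eq:fpack}
\end{align}
where
\[
\Sigma=\sum_R\big(\sigma(R,H)-\zeta(R,H)\big)+\sum_{\{R,R'\}}\big(\sigma(R,R')-\zeta(R,R')\big)
\]
is a sum of nonnegative terms.

We need a variant of the switching arguments in~\cite{HMMY,WYZ}.

\begin{lemma}\label{lem:switch}
If a $K_{p+1}$-free graph contains $K_p$, then it has a maximum packing for which $f_H\ge\bt_{p-1}(\hat z)$, where $\hat z=\max_{R\in\cR}\zeta(R,H)$.
\end{lemma}

\begin{proof}
Choose a maximum packing and a member $R_0$ so that $J=G[V(H)\cup R_0]$ has as many edges as possible. Let $R$ be a $K_p$ in $J$ that meets $R_0$ in as few vertices as possible. As the packing is maximum, there is a vertex $v\in R\cap R_0$. Any other vertex $y$ of $J$ in the class of $v$ with respect to $R$ is not adjacent to $v$, so $y\notin R_0$. Then $R-v+y$ contradicts the choice of $R$. Hence no such $y$ exists.

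Replace $R_0$ by $R$. This does not change $J$, so by the choice of $J$ the clique $R$ attains $\hat z$ in the new packing. At most $p-1$ of its classes meet $H$, and together they contain at least $\hat z$ vertices of $H$.
\end{proof}

For $1\le s\le n/p$ and $h=n-ps$, define
\begin{gather*}
D(s)=m-t_{p-1}(h)-\binom p2s^2-(p-2)sh,\qquad z(s)=\lceil D(s)/s\rceil,\\
\Psi(s)=p\binom s2+D(s)+\bt_{p-1}(z(s)).
\end{gather*}
By \eqref{eq:basic},
\begin{equation}\label{eq:round}
b_p(n,m)\le\Psi(s)+s-1\qquad\text{if }0\le z(s)\le h.
\end{equation}
The next lemma is a quantitative form of the optimization in~\cite{WYZ}.

\begin{lemma}\label{lem:locate}
Let $\kappa=1+k/n$. There are real numbers $r_*=\Omega(n)$, $Z_*$ and $\Psi_*\le\bt_p(n)-k$ such that, with $h_*=n-pr_*$,
\begin{enumerate}
\item[(i)] $Z_*$ and $h_*-Z_*$ both lie between $\Omega(\kappa)-O(1)$ and $O(\kappa)$;
\item[(ii)] $z(s)=Z_*+O(1+|s-r_*|)$ for $s\ge r_*/2$;
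\item[(iii)] $\Psi(s)\ge\Psi_*+\Omega((s-r_*)^2)-O(\kappa)$ whenever $z(s)\le n-ps$;
\item[(iv)] $b_p(n,m)\le\Psi_*+r_*+O(\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=\frac{\lambda n^2}{2p(p-1)}=m-t_{p-1}(n)+O(1)$ and $\beta=\frac{p(2p-3)}{2(p-1)}>p-1$. For real $0<r\le n/p$ put
\[
Z(r)=\frac Ar+an-\beta r,\qquad \psi(r)=\frac{Z(r)_+^2}{2(p-1)}-\frac a{2p}(n-pr)^2 .
\]
Expanding gives $D(s)=sZ(s)+O(1)$ and
\begin{equation}\label{eq:k}
k=\big(n-pr-Z(r)\big)r+\frac{(n-pr)^2}{2p(p-1)}+O(1).
\end{equation}
By \eqref{eq:gamma}, if $z(s)\le h$ then
\begin{equation}\label{eq:Psi}
\Psi(s)=\bt_p(n)-k+\psi(s)+O(h+1).
\end{equation}

The function $Z$ decreases from $+\infty$ to $Z(n/p)\le0$. Let $r_0$ be its zero. On $(0,r_0]$ we have $\psi''\ge(\beta^2-p(p-2))/(p-1)>0$, and $\psi$ is nondecreasing on $[r_0,n/p]$. So $\psi$ has its minimum at a point $r_*\le r_0$ with $\psi'(r_*)=0$. With $Z_*=Z(r_*)$, this equation reads
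\[
Z_*(\beta+A/r_*^2)=(p-2)h_* .
\]
Hence $an-\beta r_*\le Z_*\le\frac{p-2}\beta h_*$. As $\frac{p-2}\beta<a$, we get $r_*=\Omega(n)$. Consequently $Z'=O(1)$ on $[r_*/2,n/p]$, which gives (ii). It also follows that $Z_*$, $h_*-Z_*$ and $r_0-r_*$ are all $\Theta(h_*)$. Now \eqref{eq:k} gives $k=\Theta(nh_*)+O(1)$, and (i) follows.

Put $\Psi_*=\bt_p(n)-k+\psi(r_*)$, noting that $\psi(r_*)\le\psi(n/p)\le0$. We have $\psi(r)\ge\psi(r_*)+\Omega((r-r_*)^2)$ for all $r$. For $r\le r_0$ this follows from the bound on $\psi''$. For $r>r_0$ it follows from $\psi(r)\ge\psi(r_0)$ and $r-r_*\le h_*=O(r_0-r_*)$. Since $h=O(\kappa+|s-r_*|)$, \eqref{eq:Psi} gives (iii).

If $k$ is bounded, (iv) follows from $b_p(n,m)\le\bt_p(n)$. Otherwise take $s=\lfloor r_*\rfloor$. Then $D(s)\ge-O(1)$, and \eqref{eq:k} gives $sh-D(s)\ge\Omega(k)-O(1)$. Thus $0\le z(s)\le h$. As $\psi(s)=\psi(r_*)+O(1)$, (iv) follows from \eqref{eq:round} and \eqref{eq:Psi}.
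\end{proof}

A framed graph with $x=\min_iv_i$ always satisfies $f(G)\ge\phi(B_x)$. We show that it can have more edges than $B_x$ only at a quadratic price.

\begin{lemma}\label{lem:local}
There is $\varepsilon_0>0$ such that the following holds for large $u$. If $G$ is framed, $x=\min_iv_i$ and $f(G)\le\phi(B_x)+\varepsilon_0u^2$, then $e(G)\le e(B_x)$.
\end{lemma}

\begin{proof}
Assume $v_0=x$. Delete $x$ disjoint transversals of $V_0,\dots,V_{p-1}$, and call the remaining graph $H_0$. Put $a_i=v_i-x$ and $z=\sum_ia_i$, so that $|H_0|=z+u$. By \eqref{eq:basic},
\[
e(G)-e(B_x)=e(H_0)-t_{p-1}(|H_0|).
\]
Let $\vartheta=\sqrt{\varepsilon_0}\,u+1$. The hypothesis gives $a_i\le z/(p-1)+O(\vartheta)$ and $f_W\le\varepsilon_0u^2$. In particular, a class contained in $W$ has $O(\vartheta)$ vertices.

Remove copies $R_1,\dots,R_\ell$ of $K_p$ from $H_0$ until none is left, and put $H_j=H_{j-1}-R_j$. We have $t_{p-1}(y+p)-t_{p-1}(y)=(p-2+a)y+O(1)$. Tur\'an's theorem for $H_\ell$ therefore gives
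\[
e(G)-e(B_x)\le\sum_{j=1}^\ell\big(\zeta(R_j,H_j)-a|H_j|\big)+O(\ell).
\]
Let $\nu_i$ be the number of the $R_j$ that meet $V_i$, and put $\nu=\sum_i\nu_i$. By \eqref{eq:zs} and $\nu_0=0$,
\[
\sum_j\zeta(R_j,H_j)\le\sum_i\Big(\nu_ia_i-\frac{\nu_i^2}2\Big)+O(\ell\vartheta)\le\frac{\nu z-\nu^2/2}{p-1}+O(\ell\vartheta).
\]
Also $\sum_j|H_j|=\ell(z+u-p\ell/2)-O(\ell)$.

Each $R_j$ avoids $V_0$, so it meets $W$, and hence it meets at most $p-2$ of the $V_i$. Thus $\nu\le(p-2)\ell$. Clearly $\nu\le z$ and $p\ell\le u+\nu$. These three inequalities yield
\[
\nu z-\frac{\nu^2}2-(p-2)\ell\Big(z+u-\frac{p\ell}2\Big)\le\frac{\nu^2}2-\frac{(p-2)\ell(u+\nu)}2\le-\frac{(p-2)\ell u}2 .
\]
So $e(G)-e(B_x)\le-a\ell u/2+O(\ell\vartheta)$. This is at most $0$ when $\varepsilon_0$ is small and $u$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduce}]
Choose an extremal graph $G$ whose maximum packing is as large as possible, and take the packing $\cR$ of Lemma~\ref{lem:switch}. Let $s=|\cR|\ge1$ and $z=z(s)$. As $H$ is $K_p$-free, \eqref{eq:epack} gives
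\begin{equation}\label{eq:D}
D(s)\le\sum_R\zeta(R,H)-\sum_{\{R,R'\}}\mu(R,R').
\end{equation}
Hence $z\le\hat z\le h$, and \eqref{eq:fpack} gives
\begin{equation}\label{eq:main}
f(G)\ge\Psi(s)+\big(f_H-\bt_{p-1}(z)\big)+\Sigma,\qquad f_H\ge\bt_{p-1}(\hat z).
\end{equation}
Comparing this with Lemma~\ref{lem:locate}(iii) and (iv), we find that $s=r_*+O(\sqrt n)$ and $\bt_{p-1}(\hat z)-\bt_{p-1}(z)=O(n)$. Since $z\ge-O(\sqrt n)$ by (i) and (ii), it follows that $\hat z-z=O(\sqrt n)$.

Remove from $\cR$ a maximal family of disjoint bad pairs, containing $\ell$ cliques in all. Let $\cK$ be the family of the remaining $s-\ell$ cliques. The pairs of cliques that meet a given bad pair have total $\mu$-value at least $2+(s-2)=s$. So $\sum\mu\ge s\ell/4$, and $\sum\mu\ge s$ if $\ell>0$. On the other hand, \eqref{eq:D} gives $\sum\mu<s(\hat z-z+1)$. Therefore
\begin{equation}\label{eq:ell}
\ell\le8(\hat z-z)=O(\sqrt n).
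\end{equation}

\medskip\noindent\emph{Case 1: $\Sigma\ge|\cK|-1$.}
If $z\ge8(p-1)$, then $\bt_{p-1}(\hat z)-\bt_{p-1}(z)\ge8(\hat z-z)\ge\ell$. So $f(G)\ge\Psi(s)+s-1$, and (a) follows from \eqref{eq:round}.

Suppose that $z<8(p-1)$. By Lemma~\ref{lem:locate}(i) and (ii), we have $|s-r_*|\ge\Omega(\kappa)-O(1)$ and $\ell\le8(h-z)=O(\kappa+|s-r_*|)$. Parts (iii) and (iv) now give
\[
f(G)\ge\Psi(s)+s-\ell-1\ge b_p(n,m)+\Omega(\kappa^2)-O(\kappa).
\]
Hence (a) or (b) holds.

\medskip\noindent\emph{Case 2: $\Sigma<|\cK|-1$.}
Let $X$ be the set of vertices not covered by $\cK$. Define the \emph{loss} of $R\in\cK$ as $\sigma(R,X)-\zeta(R,X)$, and the loss of a pair in $\cK$ as $\sigma(R,R')-\zeta(R,R')$. These losses sum to at most $\Sigma$. As $\cK$ contains no bad pair, every pair in $\cK$ that is not linked has positive loss.

Let $R_1\in\cK$ maximize $\zeta(\cdot,X)$, with value $\zeta_0$. By \eqref{eq:linked}, each $R\in\cK\setminus\{R_1\}$ satisfies
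\begin{equation}\label{eq:tight}
\sigma(R,X)=\zeta(R,X)=\zeta_0,
\end{equation}
unless $R$ or $\{R,R_1\}$ has positive loss. Since $\Sigma<|\cK|-1$, some $R$ satisfies \eqref{eq:tight}.

We claim also that $\sigma(R',X)\ge\zeta_0$ for every $R'\in\cK$. If $R'$ violated this, then by \eqref{eq:linked} it would be linked to no $R$ satisfying \eqref{eq:tight}. Each such pair $\{R,R'\}$ would have positive loss, and in total we would have $|\cK|-1$ distinct positive losses, a contradiction.

Fix $R=\{q_0,\dots,q_{p-1}\}$ satisfying \eqref{eq:tight}. Let $A_i$ be the set of vertices of $X$ in the class of $q_i$, and put $W=X\setminus\bigcup_iA_i$. Equality in \eqref{eq:zs} means that each $w\in W$ has exactly $p-2$ neighbours in $R$ and forms no saturating pair with a vertex of $R$. If $w$ misses $q_i$ and $q_j$, then $w$ has no neighbour $y\in A_i$. Otherwise the clique $R-q_i-q_j+y$ would make $wq_j$ saturating.

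Form $G'$ from $G[R\cup W]$ by blowing up each $q_i$ to a set $V_i$, which consists of $A_i$ and one vertex from each clique of $\cK$. Then $G'$ is framed, and $G'[X]\supseteq G[X]$ by the previous paragraph. Every pair in $X$ that is saturating in $G'$ is saturating in $G$. Hence, with $f_X$ counted in $G$,
\begin{align*}
e(G')&\ge\binom p2|\cK|^2+|\cK|\big((p-2)|X|+\zeta_0\big)+e(G[X])\ge e(G),\\
f(G')&\le p\binom{|\cK|}2+|\cK|\zeta_0+f_X\le f(G).
\end{align*}
So $G'$ is extremal. Moreover, $v_i\ge s-\ell=\Omega(n)$ and $u\le h+p\ell=O(\kappa+\sqrt n)$.

Let $C_1$ be a large constant, and suppose first that $k\ge C_1n^{3/2}$. In this paragraph and the next, implicit constants do not depend on $C_1$. By Lemma~\ref{lem:locate}, $h=\Omega(C_1\sqrt n)$, and both $z$ and $h-z$ are $\Omega(h)$. The graph $G'$ has $s$ disjoint copies of $K_p$ outside $H$. By the choice of $G$, some $V_i$ must therefore miss $H$, say $V_0$. Put $a_i=|V_i\cap H|$. Averaging \eqref{eq:D} over $\cK$ gives
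\[
\sum_ia_i\ge\zeta_0-p\ell\ge\frac{D(s)-\ell h}{s-\ell}-O(\ell)\ge z-O(\sqrt n).
\]

Let $f'$ count the saturating pairs of $G'$ inside $W\cap V(H)$. By \eqref{eq:round} and \eqref{eq:main},
\[
\sum_i\binom{a_i}2+f'\le f_H\le\bt_{p-1}(z)+s .
\]
Expanding the binomial coefficients about $z/(p-1)$, we obtain
\[
\sum_{i\ge1}\Big(a_i-\frac z{p-1}\Big)^2+f'=O(h\sqrt n).
\]
We have $v_i=s+a_i+O(\ell)$, and at most $p\ell$ vertices of $W$ lie outside $H$. It follows that $V_0$ is the smallest $V_i$, that $u=\Theta(h)$, and that $f(G')-\phi(B_{v_0})=O(h\sqrt n)=O(u^2/C_1)$. Lemma~\ref{lem:local} gives $e(B_{v_0})\ge m$, so (a) holds.

Finally, suppose that $k<C_1n^{3/2}$, so that $u=O(\sqrt n)$. By \eqref{eq:cap} and \eqref{eq:Mu}, $k\ge un/p-O(n)$. By Lemma~\ref{lem:locate}(iv), $\bt_p(n-u)\le f(G')\le\bt_p(n)-k+O(n)$, and so $k\le un/p+O(n)$. Thus (c) holds.
\end{proof}

\section{The lower bound in Theorem~\ref{thm:main}}\label{sec:lower}

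Theorem~\ref{thm:main} is immediate in cases (a) and (b) of Proposition~\ref{prop:reduce}. Let $G$ be an extremal graph as in case (c).

Take the two-layer graph with the same $u$ in which $|P|=\lceil u/2\rceil$, $|Q|=\lfloor u/2\rfloor$ and the numbers $v_i+d_i$ are balanced. It has $M_u+\lfloor u^2/4\rfloor\ge e(G)$ edges. Therefore
\begin{equation}\label{eq:crude}
\bt_p(n-u)\le f(G)\le g_p(n,m)\le\bt_p(n-u)+O(u^2+1).
\end{equation}
This proves Theorem~\ref{thm:main} when $u$ is bounded, so we assume that $u$ is large. By \eqref{eq:vectors} and \eqref{eq:crude}, the sizes $v_i$ in $G$ differ by $O(u)$.

We need Tur\'an's theorem with prescribed independent sets. We derive it from the Caro--Wei bound~\cite{Caro,Wei}, which states that every graph has an independent set of size at least $\sum_v1/(d(v)+1)$.

\begin{lemma}\label{lem:turan}
Let $H$ be a $K_p$-free graph on $h$ vertices with disjoint independent sets $I_1,\dots,I_{p-1}$. Then there are integers $y_i\ge|I_i|$ with sum $h$ such that $e(H)\le\sum_{i<j}y_iy_j$.
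\end{lemma}

\begin{proof}
Choose admissible $y_i$ minimizing $\sum y_i^2$, and let $q=\min_iy_i$. Then $y_i=|I_i|$ whenever $y_i>q+1$. Put $c_v=h-d_H(v)$. The Caro--Wei bound for the complement of $H$ gives $\sum_v1/c_v\le p-1$.

On the positive integers, $c+q(q+1)/c$ is at least $2q+1$, and it increases for $c\ge q+1$. Use $c_v\ge y_i$ for $v\in I_i$ when $y_i>q+1$, and use the bound $2q+1$ for all other vertices. This gives
\[
\sum_v\Big(c_v+\frac{q(q+1)}{c_v}\Big)\ge\sum_i\big(y_i^2+q(q+1)\big).
\]
Hence $h^2-2e(H)=\sum_vc_v\ge\sum_iy_i^2$.
\end{proof}

\begin{lemma}\label{lem:compare}
There is a two-layer graph $L$ with the same $n$ and $u$ as $G$ such that
\[
e(L)\ge e(G),\qquad \phi(L)-e(L)\le f(G)-e(G)+O(u).
\]
Moreover, let $x_L$ be the size of the class $V_0$ of $L$. There is an integer $s\ge\min_iv_i$ such that
\begin{equation}\label{eq:gain}
\phi(B_x)-e(B_x)\le f(G)-e(G)-a(s-x)^2+O(u)
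\end{equation}
for all $x$ with $x_L\le x\le\min\{s,(n-u)/p\}$.
\end{lemma}

\begin{proof}
\emph{Step 1: a packing adapted to the frame.}
View types as edges of a multigraph on $\{0,\dots,p-1\}$. A \emph{circuit} is a clique $C\subseteq W$ whose types form a cycle, where length two is allowed. Let $S$ be the vertex set of this cycle. Adding one vertex of each $V_i$ with $i\notin S$ extends $C$ to a copy $R$ of $K_p$. Conversely, if a $K_p$ meets $W$ in $j\ge1$ vertices, their types cover at most $j$ indices, so it contains a circuit.

If $w'$ lies in the class of $w\in C$ with respect to $R$, then $T(w')=T(w)$. Indeed, $w'\in W$ and $T(w')\subseteq S$. If $i\in T(w)\setminus T(w')$, then exactly one vertex of the clique $R-w+w'$ misses $V_i$. That vertex lies in $W$ and forms saturating pairs with $V_i$, which is impossible.

Take a largest family $C_1,\dots,C_\ell$ of disjoint circuits, and extend them to disjoint copies $R_1,\dots,R_\ell$ of $K_p$. Then add as many disjoint transversals of $V_0,\dots,V_{p-1}$ as possible. Let the resulting packing have $s$ members and remainder $H$, with $h=n-ps$. Put
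\[
a_i=|V_i\cap H|,\qquad z=\sum_ia_i,\qquad \mu_0=\sum_j|C_j|\ge2\ell .
\]
Relabel the $V_i$ so that $a_0=0$. Then $H$ is $K_p$-free, $s\ge v_0$, $h=O(u)$ and $z-\mu_0=h-u$.

Suppose that $\ell\ge1$. We argue as in Lemma~\ref{lem:switch}, allowing each $C_j$ to be replaced only by a circuit with the same types. Among the packings obtainable in this way, choose one, and an index (say $1$), maximizing $e(G[V(H)\cup R_1])$. Then replace $C_1$ by a circuit with the same types in $C_1\cup(W\cap V(H))$ that meets $C_1$ in as few vertices as possible. The two circuits share a vertex $w^*$, because $\ell$ is maximum. After the replacement, $\zeta(R_1,H)\ge\zeta(R_j,H)$ for all $j\le\ell$, and the class of $w^*$ misses $H$.

Delete the edge $T(w^*)$ from the cycle of $C_1$. Root the resulting path at $0$ if it contains $0$, and arbitrarily otherwise. Let $S'$ be the set of its non-root vertices, and relabel so that $1\in S'$. For $i\in S'$, let $w_i\in C_1$ correspond to the edge from $i$ towards the root, and let $\Pi_i$ be the part of the class of $w_i$ that lies in $H$. Put $\Pi_i=\emptyset$ for $i\notin S'$. If $\ell=0$, take $S'=\emptyset$. With $\pi_i=|\Pi_i|$ and $\Delta=\sum_{i\in S'}(\pi_i-a_i)$, inequality \eqref{eq:zs} gives $\zeta(R_j,H)\le z+\Delta$ for all $j\le\ell$.

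The sets $(V_i\cap H)\cup\Pi_i$ with $1\le i\le p-1$ are disjoint and independent. Let $y_i\ge a_i+\pi_i$ be given by Lemma~\ref{lem:turan}, and put
\[
E=\sum_{i<j}y_iy_j+\binom p2s^2+(p-2)sh .
\]
A transversal $R$ in the packing has $\zeta(R,H)=z$ and $\mu(R,R_j)=|C_j|$. So \eqref{eq:epack} and \eqref{eq:fpack} give
\begin{align}
e(G)&\le E+s(h-u)+\ell(\mu_0+\Delta),\label{eq:eG}\\
f(G)-e(G)&\ge p\binom s2-E+\sum_i\binom{a_i}2+\sum_i\binom{\pi_i}2.\label{eq:fG}
\end{align}

\emph{Step 2: the two-layer graph.}
We choose parameters $a_i'$, $\pi'$ and $\tau$ as follows.
\begin{itemize}
\item If $\mu_0+\Delta\le0$, then $z\ge\mu_0$. Take $\tau=\pi'=0$ and integers $0\le a_i'\le a_i$ with sum $z-\mu_0$.
\item Otherwise take $\pi'=\pi_1$, $a_1'=a_1$, $a_i'=\max\{a_i,\pi_i\}$ for $i\ge2$, and $2\tau=\mu_0+\sum_{i\ge2}(\pi_i-a_i)_+$.
\end{itemize}
In the second case, $\tau\ge\ell$ and $2\tau+\pi'-a_1'\ge\mu_0+\Delta$. In both cases $z'=\sum_ia_i'$ satisfies $z'-2\tau=h-u$ and $z'\le h$, and
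\begin{gather}
\tau(2\tau+\pi'-a_1')\ge\ell(\mu_0+\Delta),\label{eq:swap1}\\
\sum_i\binom{a_i'}2+\binom{\pi'}2\le\sum_i\binom{a_i}2+\sum_i\binom{\pi_i}2.\label{eq:swap2}
\end{gather}
Let $L$ have the following class sizes, where $i\ge2$:
\begin{gather*}
|V_0|=s-\tau,\qquad |V_1|=s-\tau+a_1',\qquad |V_i|=s+a_i',\\
|Q|=\tau,\qquad |P|=\tau+\pi',\qquad |U_1|=y_1-a_1'-\pi',\qquad |U_i|=y_i-a_i'.
\end{gather*}
These sizes are nonnegative and give the same $n$ and $u$. Direct expansion yields
\begin{align*}
e(L)&=E+s(h-u)+\tau(2\tau+\pi'-a_1'),\\
\phi(L)-e(L)&=p\binom s2-E+\sum_i\binom{a_i'}2+\binom{\pi'}2 .
\end{align*}
By \eqref{eq:eG}--\eqref{eq:swap2}, $e(L)\ge e(G)$ and $\phi(L)-e(L)\le f(G)-e(G)$.

If $\tau$ is not an integer, read these counts as polynomials in the class sizes, and add $\pm\frac12(1,-1,1,-1)$ to $(|V_0|,|V_1|,|Q|,|P|)$. Either sign changes both counts by $O(u)$, and the average change in $e(L)$ is $-\frac12$. So one sign gives $e(L)\ge e(G)-\frac12$, and hence $e(L)\ge e(G)$ by integrality.

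\emph{Step 3: proof of \eqref{eq:gain}.}
By \eqref{eq:gamma}, \eqref{eq:fG}, \eqref{eq:swap2} and $\sum_{i<j}y_iy_j\le t_{p-1}(h)$,
\[
f(G)-e(G)\ge\bt_p(n)-t_p(n)+\gamma(h)+\bt_{p-1}(z').
\]
Put $j=s-x$, so that $0\le j\le\tau+\frac12$. Then $z''=n-u-px=z'+pj-2\tau$ satisfies $0\le z''\le z'+(p-2)j+1$. By \eqref{eq:basic} and \eqref{eq:gamma},
\[
\phi(B_x)-e(B_x)=\bt_p(n)-t_p(n)+\gamma(h+pj)+\bt_{p-1}(z'').
\]
Since $z'\le h$, this exceeds the previous lower bound by at most
\[
\frac{-(p-2)(2hj+pj^2)+2(p-2)hj+(p-2)^2j^2}{2(p-1)}+O(u)=-aj^2+O(u).\qedhere
\]
\end{proof}

The graph $L$ may have too many edges, so we shrink its second layer gradually.

\begin{lemma}\label{lem:shrink}
If $e(B_{x_L})<m'\le e(G)$, then there is a two-layer graph $L'$ with the same $n$ and $u$ such that $N\ge1$,
\[
m'\le e(L')\le m'+u\qquad\text{and}\qquad\phi(L')-e(L')\le f(G)-e(G)+O(u).
\]
\end{lemma}

\begin{proof}
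Start from $L$. While $N\ge1$, move one vertex of $P$ and one vertex of $Q$ into $U_1$. Such a step lowers $e$ by $|P|+|Q|-1-|U^*|\le u$ and lowers $\phi$ by $|P|+|Q|-2$. So it raises $\phi-e$ by at most $1$, and there are at most $u$ steps. The final graph has $N\le0$, so by \eqref{eq:frame} and \eqref{eq:Bx} it has at most $e(B_{x_L})$ edges. Let $L'$ be the last graph in the sequence with at least $m'$ edges.
\end{proof}

\begin{lemma}\label{lem:below}
If $e(G)\le M_u$, then $f_{p+1}(n,m)=b_p(n,m)$.
\end{lemma}

\begin{proof}
Suppose not. Then $\phi(B_x)>f(G)$ whenever $e(B_x)\ge e(G)$. Let $x_0=\min_iv_i$. Since $\phi(B_{x_0})\le f(G)$, we have $e(B_{x_0})<e(G)$, and Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:gap}
f(G)>\phi(B_{x_0})+\varepsilon_0u^2 .
\end{equation}
Let $\omega=\sqrt{2(M_u-e(G))}$. By \eqref{eq:gap} and Lemma~\ref{lem:one},
\[
\varepsilon_0u^2\le f(G)-\bt_p(n-u)\le\tfrac12(\rho u-\omega)_+^2+O(u).
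\]
In particular, $\omega<\rho u$. If $e(B_{x_L})<e(G)$, then Lemma~\ref{lem:shrink} with $m'=e(G)$ and Lemma~\ref{lem:threshold} give
\[
f(G)-\bt_p(n-u)\ge\tfrac12(\Lambda u-\omega)^2-O(u).
\]
This is impossible, because $\Lambda>\rho$ and $u$ is large.

So the interval $\{x:e(B_x)\ge e(G)\}$ contains $x_L$. It also contains $x_{\max}$. It does not contain $\lfloor(n-u)/p\rfloor\ge x_{\max}$, where $\phi(B_x)=\bt_p(n-u)$. Hence its largest element $x$ satisfies $x_L\le x<(n-u)/p$, and $e(B_x)\le e(G)+O(u)$ by \eqref{eq:eta}. Since $\phi(B_x)>f(G)$, it follows from \eqref{eq:gap} and \eqref{eq:eta} that $s-x\ge x_0-x=\Omega(u)$. Now \eqref{eq:gain} gives $\phi(B_x)\le f(G)-\Omega(u^2)+O(u)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:upper} and~\ref{lem:below}, we may assume that $e(G)>M_u\ge e(B_{x_L})$. Lemma~\ref{lem:shrink} with $m'=e(G)$ gives a two-layer graph with at least $m$ edges and $\phi\le f(G)+O(u)$. Since $u=pk/n+O(1)=O(\sqrt n)$, the theorem follows.
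\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

\begin{proof}[Proof of (1)]
Let $k\ge Cn$ with $C$ large, which forces $n$ to be large. Suppose that $f_{p+1}(n,m)<b_p(n,m)$. Then case (c) of Proposition~\ref{prop:reduce} holds with $u$ large, and $e(G)>M_u$ by Lemma~\ref{lem:below}. Apply Lemma~\ref{lem:shrink} with $m'=M_u+1$, and then Lemma~\ref{lem:threshold}. We obtain
\begin{equation}\label{eq:jump}
f(G)-e(G)\ge\bt_p(n-u)-M_u+\tfrac12\Lambda^2u^2-O(u).
\end{equation}
If $m\le M_u$, Lemma~\ref{lem:one} would give $b_p(n,m)\le\bt_p(n-u)+\frac12\rho^2u^2+O(u)$, which is less than $f(G)$ by \eqref{eq:jump}. Together with \eqref{eq:cap}, this shows that $M_u<m\le M_u+u^2/4$.

It remains to bound $u$. By \eqref{eq:Mu}, there is $u'=u+O(1)$ with $M_{u'+1}<m\le M_{u'}$, and $\omega^2=2(M_{u'}-m)$ is at most $2n/p+O(1)$. Replacing $u$ by $u'$ changes $\bt_p(n-u)-M_u$ by $O(u)$. So Lemma~\ref{lem:one}, applied with $u'$, gives
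\begin{align*}
b_p(n,m)-m&\le\bt_p(n-u)-M_u+\tfrac12\omega^2+\tfrac12(\rho u-\omega)_+^2+O(u)\\
&\le\bt_p(n-u)-M_u+\tfrac12\max\{\omega^2,\rho^2u^2\}+O(u).
\end{align*}
The left-hand side exceeds $f(G)-e(G)$. As $\Lambda>\rho$, comparison with \eqref{eq:jump} yields $\Lambda^2u^2\le2n/p+O(u)$, that is, $u\le pc_p\sqrt n+O(1)$. The last assertion of (1) follows from \eqref{eq:Mu}.
\end{proof}

\begin{proof}[Proof of (2)]
Put $u=\lceil pc\sqrt n\rceil$. Since $c<c_p$, we have $\frac12\Lambda^2p^2c^2<1/p$. Lemma~\ref{lem:threshold} therefore provides $\varepsilon',c'>0$ such that $m=M_u+\lfloor\varepsilon'u^2\rfloor$ satisfies
\[
f_{p+1}(n,m)\le\bt_p(n-u)+(1/p-2c')n .
\]
By \eqref{eq:Mu}, $m=t_p(n)-(c+o(1))n^{3/2}$.

Let $G$ have at least $m$ edges and arise from a blow-up $B$ of $\Gamma_p$ by deleting at most $Kn$ edges. It suffices to prove that $f(G)\ge\bt_p(n-u+1)-o(n)$.

Since $e(B)\ge t_p(n)-O(n^{3/2})$, each colour class of $B$ has $n/p+o(n)$ vertices. As $V_0$ has no neighbours in $U=\bigcup_iU_i$, it follows that $|U|=O(\sqrt n)$. Let $X$ be the set of vertices in $\bigcup_iV_i$ that lose at least $n/(4p)$ edges, so $|X|=O(1)$. Two vertices of $V_i\setminus X$ have $\Omega(n)$ common neighbours in every other $V_j$. As only $O(n)$ edges were deleted, they form a saturating pair of $G$.

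Let $X_0$ consist of those $v\in X$, say $v\in V_i$, that have at most $n^{3/4}$ neighbours in some $V_j$ with $j\ne i$. Give such a vertex the type $\{i,j\}$. Now let $v\in(X\setminus X_0)\cap V_i$. Only $O(n^{1/3})$ vertices lose more than $n^{2/3}$ edges. Avoiding them, we can greedily find a $K_{p-1}$ in the neighbourhood of $v$ with one vertex in each $V_j$, $j\ne i$. So $v$ forms a saturating pair with all but $O(n^{2/3})$ vertices of $V_i$. With $u'=|U|+|X_0|$, we conclude that
\[
f(G)\ge\bt_p(n-u')-o(n).
\]

For each $v\in X_0\cap V_i$ of type $\{i,j\}$, delete from $B$ the edges between $v$ and $V_j\setminus X_0$. The resulting graph has at least $e(G)-o(n)$ edges. It has a frame with $W=U\cup X_0$ and $N\le|X_0|u'=o(n)$. By \eqref{eq:frame}, $e(G)\le M_{u'}+o(n)$. Since $e(G)\ge M_u+\Omega(n)$, \eqref{eq:Mu} forces $u'\le u-1$, as required.
\end{proof}

\section{Concluding remarks}

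We have not found the exact value of $f_{p+1}(n,m)$ for every $m$. Two sets of values remain: the intervals $M_u<m\le M_u+u^2/4$ in Theorem~\ref{thm:exact}(1), where the error in Theorem~\ref{thm:main} is $O(u)$, and the range $m>t_p(n)-Cn$, where it is $O(1)$. The top of the latter range is settled in~\cite{Qi}.

Other constructions do appear in that range. Let $p=3$ and $n=3j+3$ with $j\ge2$. Blow up each vertex of one triangle of the triangular prism to $j$ vertices. The resulting graph has $M_3=3j^2+3j+3$ edges and $3\binom j2$ saturating non-edges, whereas a direct check gives $b_3(n,M_3)=3\binom j2+1$.

We expect that an exact formula for all $m$ involves an unbounded number of layers, as the formula for $p=2$ in~\cite{WYZ} does, together with small pieces such as this prism. It would also be interesting to describe all extremal graphs in the range where $f_{p+1}(n,m)=b_p(n,m)$.

\end{document}
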